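\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\rep}{\mathit{rep}}
\renewcommand{\paragraph}[1]{\smallskip\noindent{\em #1}}

\begin{document}
\title{Orthogonal Drawings with Fewer than $2n$ Bends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Since the 1990s, the best known bound on the number of bends needed to draw an
$n$-vertex graph of maximum degree 4 orthogonally, with crossings allowed, has
been $2n+O(1)$. Biedl and Schmidt asked whether the factor 2 can be lowered for
3-connected graphs. We show that it can be lowered for \emph{all} simple
connected graphs: $(2-\frac{1}{72})n+O(1)$ bends suffice. For 2-connected graphs
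we obtain $(2-\frac{1}{24})n+O(1)$ bends, and for 3-connected graphs
$\frac{11}{6}n+5$. The main tool is a sweep in which unfinished edges may point
in two directions. It turns the saving of bends into a maximum-cut problem in a
signed graph.
\end{abstract}

\section{Introduction}

In an \emph{orthogonal drawing}, vertices are grid points and edges are paths
along grid lines. Two edges may cross, but they may not overlap or touch at a
bend, and no edge may run through a vertex. A grid point has four \emph{ports}
(top, bottom, left and right), so the graphs that can be drawn are the
\emph{4-graphs}, those of maximum degree at most 4. The two classical measures of
quality are the area and the total number of bends.

Sch\"affter \cite{Sch95} drew every 4-graph with two bends per edge, hence with
at most $4n$ bends. Biedl and Kant \cite{BK98} reduced this to $2n+2$ for simple
connected 4-graphs. Their area bound was later improved by Papakostas and Tollis
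\cite{PT98} and, for 3-connected graphs, by Biedl and Schmidt \cite{BS15}. To our
knowledge the leading term $2n$ for the bends has never been improved. The known
lower bounds for simple graphs, due to Biedl \cite{Bie98}, are smaller; see the
table below. Biedl and Schmidt \cite{BS15} asked whether $(2-\varepsilon)n$ bends
suffice for 3-connected graphs.

The value $2n$ is a natural barrier. A 4-regular graph has $2n$ edges, so it
needs at least $2n$ bends if no two vertices share a grid line, which is the
model of Felsner, Kaufmann and Valtr \cite{FKV14}. Moreover, a cycle in which
every edge is doubled needs $2n$ bends in any drawing, since two parallel edges
need two bends. A better bound for all simple graphs must therefore draw a linear
number of edges straight, and it must make real use of simplicity.

\paragraph{Our results: } We answer the question of Biedl and Schmidt, and we show
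that no assumption beyond simplicity and connectedness is needed to get below
$2n$. Up to additive constants, the bounds for simple 4-graphs are now as follows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|l}
 & lower bound \cite{Bie98} & previous bound \cite{BK98} & this paper\\ \hline
3-connected & $\frac{10}{7}n$ & $2n$ & $\frac{11}{6}n$ \ (Theorem~\ref{thm:three})\\
2-connected & $\frac{5}{3}n$ & $2n$ & $(2-\frac1{24})n$ \ (Theorem~\ref{thm:two})\\
connected & $\frac{11}{6}n$ & $2n$ & $(2-\frac1{72})n$ \ (Theorem~\ref{thm:one})
\end{tabular}
\end{center}

\noindent All drawings can be found in polynomial time. We do not determine the
optimal constants: a gap remains in each row.

As in \cite{BK98}, we add the vertices one at a time. In that algorithm all
unfinished edges point upward and each vertex costs two bends. We let every
vertex choose whether its incoming edges point up or to the right. A vertex then
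saves a bend if its successors disagree, and some vertices lose a bend if they
disagree with a successor. For arbitrary graphs we show that the gains can be
made to exceed the losses by a linear amount. This uses a bound on maximum cuts in
the spirit of Edwards \cite{Edw73} and Poljak and Turz\'ik \cite{PT86}.

For 3-connected graphs we also choose the vertex order. Like the 3-canonical order
of \cite{BS15}, our order is non-separating. We show that it either has many
vertices with two incoming edges, or has many adjacent pairs that can share a
row. Placing such pairs on one row is taken from Kant \cite{Kan96} and from the
short chains of \cite{BS15}. Biedl and Schmidt also announce, without proof, a
bound of $2n-x+O(1)$ bends, where $x$ counts the vertices with two incoming and
two outgoing edges. Our Lemma~\ref{lem:directions} has a similar form.

\section{Preliminaries}

Graphs have no loops and are simple unless stated otherwise. A \emph{block} is a
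maximal connected subgraph without a cut vertex of its own. Deleting edges or
vertices from a drawing creates no bends, so we may always draw a supergraph. We
may also use real coordinates, since replacing each coordinate by its rank gives
a grid drawing with the same bends.

\subsection{Vertex orders}

An \emph{$st$-order} lists the vertices from $s$ to $t$ so that every vertex other
than $s$ has an earlier neighbor (a \emph{predecessor}) and every vertex other
than $t$ has a later neighbor (a \emph{successor}). A 2-connected graph has an
$st$-order for any two distinct vertices $s,t$ \cite{LEC67}. We direct all edges
from earlier to later vertices.

We only order graphs in which all degrees are 2 or 4. A vertex other than $s$ and
$t$ is an \emph{$i$-$j$-vertex} if it has $i$ incoming and $j$ outgoing edges. A
1-3-vertex is also called a \emph{fork}. Let $n_1,n_2,n_3$ and $m$ be the numbers
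of 1-3-, 2-2-, 3-1- and 1-1-vertices, and let $b$ be the number of all vertices of
degree 4. The in-degrees and the out-degrees have the same sum, so
\begin{equation}\label{eq:balance}
n_3-n_1=\tfrac12(\deg s-\deg t).
\end{equation}

\subsection{Making 4-graphs 4-regular}

\begin{lemma}\label{lem:regular}
Let $G$ be a simple connected 4-graph with $n\geq5$ vertices.
\begin{enumerate}
\item[(a)] $G$ is a subgraph of a simple connected 4-regular graph $G'$ with at
most $n+15$ vertices. If $G$ is 2-connected, then $G'$ has at most four blocks.
\item[(b)] {\rm\cite{BS15}} If $G$ is 3-connected, then adding edges makes it
4-regular with at most one double edge.
\end{enumerate}
\end{lemma}
\begin{proof}
Join non-adjacent vertices of degree less than 4 as long as possible. The
remaining vertices of degree less than 4 are pairwise adjacent. So there are at
most four of them, and they miss an even number of edge ends, at most six.

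For (a), pair up the missing ends. For each pair take a new copy of $K_5$ minus an
edge, and join its two vertices of degree 3 to the two ends. Each of the at most
three copies creates at most one new block. For (b), the remaining vertices have
degree 3. There cannot be four of them, as $G$ is connected and $n\geq5$. If there
are two, double the edge between them.
\end{proof}

\section{Creating orthogonal drawings}

\subsection{A sweep with two directions}

Let $G$ be a graph with all degrees 2 or 4, and fix an $st$-order. The edge $st$
may be a double edge. Our drawing depends on two further choices. First, every
vertex $v\neq s$ gets a \emph{direction} $\tau(v)\in\{\uparrow,\rightarrow\}$.
Second, we set up \emph{links}, which are conditions on the directions of two
vertices. There are two kinds of links, \emph{tests} and \emph{ties}.
\begin{itemize}
\item A 2-2-vertex has one test, on its two successors. A test is
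\emph{satisfied} if its two vertices have different directions.
\item The outgoing edges of $s$ are split into $\frac12\deg s$ pairs, and each
pair gives a test on its two heads.
\item A fork chooses one successor as its \emph{heir} and has a test on the other
two. It also has a tie to its heir, satisfied if their directions are equal.
\item A 3-1-vertex has a tie to its successor, satisfied if their directions are
equal.
\item A 1-1-vertex has a tie to its successor, satisfied if their directions are
different.
\end{itemize}
The number of tests is $T=n_1+n_2+\frac12\deg s$. The \emph{savings} are
\[
S=\#\{\text{satisfied tests}\}-\#\{\text{violated ties}\}
 =T-\#\{\text{violated links}\}.
\]
The \emph{link graph} is the multigraph on $V(G)-s$ that has one edge for every
link. A vertex gets one link end from each incoming edge, and one more if its
out-degree is odd. This gives the following.

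\begin{observation}\label{obs:even}
All degrees in the link graph are even.
\end{observation}

Call a drawing \emph{clean} if it has two properties. Every vertex of degree 2
uses one horizontal and one vertical port. In every row, the vertices, bends and
horizontal segments together form a single interval, and the same holds for the
vertices, bends and vertical segments in every column.

\begin{lemma}\label{lem:sweep}
For any choice of links and directions, $G$ has a clean drawing with
$2b+\frac12(\deg s+\deg t)-S$ bends.
\end{lemma}
\begin{proof}
We add the vertices in order. An edge $(u,v)$ for which only $u$ has been drawn
ends in an infinite ray of direction $\tau(v)$. A \emph{fresh} row or column is one
that lies beyond all rows or columns used so far. Each new segment either extends
an old one or lies on a fresh line. So we create only proper crossings, and each
line carries a single interval. With one bend we can \emph{turn} a ray: from
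$\uparrow$ to $\rightarrow$ in a fresh top row, or from $\rightarrow$ to $\uparrow$
in a fresh right column.

\paragraph{Placing $s$: } The top and right ports give an $\uparrow$-ray and a
$\rightarrow$-ray without bends. If $\deg s=4$, then the left port gives a second
$\uparrow$-ray with a bend in a fresh left column, and the bottom port gives a
second $\rightarrow$-ray with a bend in a fresh bottom row.

\paragraph{Placing $v\neq s$: } Assume $\tau(v)={\uparrow}$; the other case is the
mirror image in the diagonal. Let $v$ have $d$ incoming edges, and place it in a
fresh top row; see Fig.~\ref{fig:steps}. If $d=1$, put $v$ on its ray. If $d=2$,
put $v$ on the right ray, and bend the other ray into the left port. If $d=3$, put
$v$ on the middle ray, and bend the others into the side ports. This costs $d-1$
bends. If $d=4$, treat the three rightmost rays as for $d=3$, and lead the
leftmost ray through another fresh top row into the top port. This costs 4 bends.

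A 3-1-vertex sends an $\uparrow$-ray from its top port. A 1-1-vertex sends a
$\rightarrow$-ray from its right port. A 2-2-vertex sends both. A fork sends both,
and also an $\uparrow$-ray from its left port, with a bend in a fresh left column.

\paragraph{Assigning rays to edges: } A fork uses its top port for the edge to its
heir. Now every tie has one ray, which has the required direction if and only if
the tie is satisfied. Every test has one ray of each direction, and these can be
assigned correctly if the test is satisfied. For each violated link we turn one
ray.

Thus a fork or 2-2-vertex costs one bend, plus one for each of its violated links.
Equivalently, it costs two bends, minus one if its test is satisfied, plus one if
it has a violated tie. A 3-1-vertex costs two bends and a 1-1-vertex none, plus
one if its tie is violated. Each of $s$ and $t$ costs 4 bends if it has degree 4,
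and 1 bend if it has degree 2, minus the number of satisfied tests in the case of
$s$. The sum is as claimed. Every vertex of degree 2 uses two perpendicular ports.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.58,>=stealth,thick]
\begin{scope}
\draw (1,0)--(1,1); \draw[->] (1,1)--(1,2.2); \draw[->] (1,1)--(2.4,1);
\draw[->] (1,1)--(0,1)--(0,2.2); \fill (1,1) circle (5pt);
\node at (1,-0.7) {\small fork};
\end{scope}
\begin{scope}[xshift=4.3cm]
\draw (0,0)--(0,1)--(1,1); \draw (1,0)--(1,1);
\draw[->] (1,1)--(1,2.2); \draw[->] (1,1)--(2.4,1); \fill (1,1) circle (5pt);
\node at (1,-0.7) {\small 2-2};
\end{scope}
\begin{scope}[xshift=8.6cm]
\draw (0,0)--(0,1)--(2,1)--(2,0); \draw[->] (1,0)--(1,2.2);
\fill (1,1) circle (5pt); \node at (1,-0.7) {\small 3-1};
\end{scope}
\begin{scope}[xshift=12.2cm]
\draw[->] (0.6,0)--(0.6,1)--(2,1); \fill (0.6,1) circle (5pt);
\node at (1,-0.7) {\small 1-1};
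\end{scope}
\begin{scope}[xshift=16.4cm]
\draw[<->] (0,2.2)--(0,1)--(3.5,1)--(3.5,2.2);
\draw[->] (1,0)--(1,2.2); \draw[->] (2.5,0)--(2.5,2.2);
\fill (1,1) circle (5pt); \fill (2.5,1) circle (5pt);
\node at (1.75,-0.7) {\small pair};
\end{scope}
\end{tikzpicture}
\caption{Placing a vertex of direction $\uparrow$, before any ray is turned, and
placing a pair.}
\label{fig:steps}
\end{figure}

If all directions are $\uparrow$ and there are no 1-1-vertices, then $S=0$, and a
4-regular graph gets the familiar $2n+4$ bends.

\subsection{Drawing 3-connected graphs}

In this subsection $G$ is 3-connected and 4-regular, and $st$ is an edge. We assume
that $G$ is simple, except that $st$ may be a double edge. By \eqref{eq:balance}
we have $n_1=n_3$, and hence $n=n_2+2n_3+2$.

We give two ways to save bends, and then construct an order for which one of them
saves many. A \emph{pair} is a fork $u$ together with a 2-2-vertex $v$ that is
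adjacent to $u$ and directly follows it in the order. Let $r$ be the number of
pairs.

\begin{lemma}\label{lem:pairs}
$G$ has a drawing with $2n+4-2r$ bends.
\end{lemma}
\begin{proof}
Run the sweep with all directions $\uparrow$, but place each pair $u,v$ in one
step. Each of $u$ and $v$ has exactly one incoming ray. Put both on their rays in
one fresh top row, and join them by a horizontal segment. Their top ports give two
$\uparrow$-rays. Their outer ports give two more, with one bend each in a fresh
left and a fresh right column; see Fig.~\ref{fig:steps}. The pair costs two bends
instead of four.
\end{proof}

Call an edge $(u,v)$ \emph{opening} if $u$ is the earliest predecessor of $v$, and
\emph{closing} otherwise. Let $N$ be the number of opening edges whose tail is a
2-2-vertex or a 3-1-vertex.

\begin{lemma}\label{lem:directions}
$G$ has a drawing with at most $2n+1-n_2+N/2+4$ bends.
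\end{lemma}
\begin{proof}
We first choose the heirs. Suppose that the tie $\{u,h\}$ and the test $\{x,y\}$ of
a fork $u$ lie in different components of the link graph. By
Observation~\ref{obs:even}, neither is a bridge. Making $x$ the heir replaces them
by $\{u,x\}$ and $\{h,y\}$, which merges the two components. We may therefore
assume that every fork lies in one component with all its successors. The same
holds trivially for 3-1-vertices.

Let $c$ be the number of components. The link graph has $n-1=n_1+n_2+n_3+1$
vertices and $T+n_1+n_3$ edges. Choose the directions so that all links of a
spanning forest are satisfied. Then at most $T-n_2-1+c$ links are violated, and so
$S\geq n_2+1-c$.

It remains to bound $c$. For a component $K$, let $x$ be the earliest vertex that
has a successor in $K$. Every vertex of $K$ has a predecessor, so $x\notin K$.
Hence $x$ is $s$ or a 2-2-vertex. The first case applies to at most two
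components. In the second case both successors of $x$ lie in $K$, and by the
choice of $x$ both of its outgoing edges are opening. Different components give
different such vertices. So $c\leq N/2+2$, and Lemma~\ref{lem:sweep} gives at most
$2n+4-S\leq 2n+5-n_2+N/2$ bends.
\end{proof}

We now construct the order, starting with $s$. Let $R$ be the subgraph induced by
the vertices not yet listed. It will always be connected and contain $t$. A vertex
of $R$ is \emph{touched} if it has a neighbor outside $R$. It is \emph{free in $R$}
if it differs from $t$ and its removal leaves $R$ connected. The next lemma is the
only place where the argument depends on 3-connectivity.

\begin{lemma}\label{lem:safe}
Suppose that $R\neq\{t\}$ and that no free vertex has two or more neighbors
outside $R$. Then there is a free touched vertex $u$ with the following property:
every touched neighbor $x\in R-t$ of $u$ has exactly one neighbor outside $R$ and
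is free in $R-u$.
\end{lemma}
\begin{proof}
Choose a block $B$ of $R$ and a vertex $z\in B$ such that $B-z$ contains neither
$t$ nor a cut vertex of $R$. Here $z$ is $t$ or a cut vertex of $R$; such a block
is found by rooting the block tree at $t$. All vertices of $B-z$ are free. So each
has at most one neighbor outside $R$, and at least three neighbors in $B$. In
particular, $B$ is 2-connected and has at least four vertices.

If $z\neq t$ and $z$ is touched, then $z$ has a neighbor outside $R$ and a neighbor
in $R-B$. Hence it has exactly two neighbors in $B$; let $Z$ be the set of these
two. Otherwise let $Z=\{z\}$. The set $W=V(B)\setminus(Z\cup\{z\})$ is non-empty.
It contains a touched vertex, for otherwise $Z$ would separate $W$ from $s$. Let
$Y$ be the set of touched vertices of $W$. For $u\in Y$, every touched neighbor of
$u$ in $R-t$ lies in $B-z$, and so has exactly one neighbor outside $R$.

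Assume that no $u\in Y$ has the required property. Then each $u\in Y$ has a
neighbor $x\in B-z$ such that $R-u-x$ has a component $Q$ that avoids $z$. As
$R-(B-z)$ is connected, $Q$ lies in $B-z$. Choose such a triple $(u,x,Q)$ with $Q$
as small as possible. Since $\{u,x\}$ does not separate $Q$ from $s$ in $G$, the
set $Q$ contains a touched vertex $u'$. This vertex is not adjacent to $z$, so
$u'\in Y$. Let $(u',x',Q')$ be a triple for $u'$, and note that
$x'\in Q\cup\{u,x\}$.

We claim that $R-Q-x'$ is connected. If $x'\in Q$, this holds because the only
neighbors of $Q$ in $R$ are $u$ and $x$, which are adjacent. If $x'\in\{u,x\}$,
then $R-x'$ is connected and $Q$ has only one neighbor in it, so the claim holds
again. Now $R-Q-x'$ contains $z$ and avoids $u'$. Hence $Q'\subseteq Q-u'$,
contradicting the choice of $Q$.
\end{proof}

As long as $R\neq\{t\}$, we move one vertex from $R$ to the end of the list.
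\begin{enumerate}
\item If some free vertex has at least two neighbors outside $R$, take one,
preferring a neighbor of the vertex that was listed last.
\item Otherwise take the vertex $u$ of Lemma~\ref{lem:safe}.
\end{enumerate}
Finally we list $t$. Since $R$ stays connected, the result is an $st$-order. Its
forks are exactly the vertices taken by the second rule.

\begin{theorem}\label{thm:three}
Every simple 3-connected 4-graph has an orthogonal drawing with at most
$\frac{11}{6}n+O(1)$ bends. More precisely, $\frac{11}{6}n+5$ bends suffice if
$n\geq5$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:regular}(b), let $st$ be the double edge if there is one, and
construct the order above. Suppose that a fork $u$ has a closing edge to a vertex
$x\neq t$. Right after $u$ is listed, $x$ is free and has two predecessors. So the
next vertex is a neighbor of $u$ taken by the first rule. By Lemma~\ref{lem:safe}
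it has exactly two predecessors, and so it forms a pair with $u$.

We count the closing edges that do not end in $t$. By their heads, there are
$n_2+2n_3$ of them. None leaves $s$, at most $3r$ leave forks, and at most
$2n_2+n_3-N$ leave other vertices. Hence $n_3\leq n_2+3r-N$, and
\[
n=n_2+2n_3+2\leq 3n_2+6r-2N+2 .
\]
Let $c\geq1$ be as in the proof of Lemma~\ref{lem:directions}, which shows that
$N\geq2c-4$ and that there is a drawing with at most $2n+4-(n_2+1-c)$ bends. Then
\[
n\leq 3n_2+6r-4c+10\leq 3(n_2+1-c)+3\cdot 2r+6 .
\]
So one of the numbers $n_2+1-c$ and $2r$ is at least $n/6-1$. Either that drawing
or the one of Lemma~\ref{lem:pairs} has at most $\frac{11}{6}n+5$ bends.
\end{proof}

\subsection{Drawing arbitrary graphs}

Without 3-connectivity, Lemma~\ref{lem:safe} fails, and we cannot count on pairs or
on 2-2-vertices. Our key lemma shows that linear savings exist for \emph{every}
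order.

\begin{lemma}\label{lem:key}
Let $G$ be a simple graph with all degrees 2 or 4, and fix any $st$-order. Then
links and directions can be chosen such that
\[
S\;\geq\;\frac{T}{12}-\frac{n_3-n_1+m}{4}-\begin{cases}0&\text{if }\deg t=2,\\
3/4&\text{if }\deg t=4.\end{cases}
\]
\end{lemma}

The proof is in Section~\ref{sec:key}. We first apply the lemma to the blocks of a
4-regular graph. Here the additive constants matter, because there may be linearly
many blocks.

\begin{lemma}\label{lem:block}
Let $B$ be a simple 2-connected graph with $b$ vertices of degree 4, with $j$
vertices of degree 2, and with no other vertices. Then $B$ has a clean drawing
with at most $(2-\frac1{24})b+\frac j4+5$ bends. If $j\geq1$, the same drawing has
at most
\begin{equation}\label{eq:block}
\Bigl(2-\frac1{72}\Bigr)(b+1)+\frac{j-2}{4}
\end{equation}
bends.
\end{lemma}
\begin{proof}
We choose an $st$-order as follows and apply Lemmas~\ref{lem:sweep}
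and~\ref{lem:key}. In each case \eqref{eq:balance} gives $T\geq(b+2)/2$.
\begin{enumerate}
\item $j=0$. Take any $s$ and $t$. Then $n_3=n_1$ and $m=0$, so
$S\geq\frac{b+2}{24}-\frac34$. The drawing has $2b+4-S$ bends.

\item $j\geq2$. Let $s$ and $t$ have degree 2. Then $n_3=n_1$ and $m=j-2$, so
$S\geq\frac{b+2}{24}-\frac{j-2}4$. The drawing has $2b+2-S$ bends, which satisfies
both bounds.

\item $j=1$. Let $t$ be the vertex of degree 2. Then $n_3=n_1+1$ and $m=0$, so
$S\geq\frac{b-4}{24}$. The drawing has $2b+3-S$ bends, which satisfies the first
bound.

Since $B$ is simple, we have $b\geq5$ and hence $S>0$. Moreover, $S$ is even.
Indeed, as $m=0$, it equals the number of tests whose two vertices have different
directions, minus the number of such ties. The total number of such links is the
size of a cut in the link graph, which is even by Observation~\ref{obs:even}. So
$S\geq2$. Together with $b+1\leq24S+5$ this gives
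\[
\frac{b+1}{72}\leq\frac S3+\frac5{72}\leq S-\frac54 ,
\]
and \eqref{eq:block} follows.\qedhere
\end{enumerate}
\end{proof}

Let $G$ be a simple connected 4-regular graph. Every edge cut of $G$ has even size.
So there are no bridges, and every cut vertex lies in exactly two blocks and has
degree 2 in each. Hence Lemma~\ref{lem:block} applies to all blocks, with $j$ the
number of cut vertices in the block.

\begin{observation}\label{obs:merge}
Clean drawings of the blocks of $G$ can be merged into a drawing of $G$ without new
bends.
\end{observation}
\begin{proof}
Add the blocks in the order of a traversal of the block tree. Suppose that $B$ is
to be attached at the cut vertex $w$. Both in the current drawing and in the
drawing of $B$, the vertex $w$ uses two perpendicular ports. Rotate $B$ so that
the four ports are distinct. Then shrink it into a small square around $w$ in
which the current drawing consists only of the two segments at $w$. The drawing of
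$B$ is clean, so the half-lines from its two unused ports at $w$ contain no other
vertex, no bend and no parallel segment of $B$. Thus the two old segments meet the
edges of $B$ only at $w$ and in proper crossings.
\end{proof}

\begin{theorem}\label{thm:two}
Every simple 2-connected 4-graph has an orthogonal drawing with at most
$(2-\frac1{24})n+O(1)$ bends.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:regular}(a) gives a 4-regular supergraph with at most four blocks.
Add up the first bound of Lemma~\ref{lem:block} over these blocks, and merge the
drawings.
\end{proof}

\begin{theorem}\label{thm:one}
Every simple connected 4-graph has an orthogonal drawing with at most
$(2-\frac1{72})n+O(1)$ bends.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:regular}(a) we may assume that $G$ is 4-regular, and by
Theorem~\ref{thm:two} that it has $\beta\geq2$ blocks. Then $G$ has $\beta-1$ cut
vertices. Summing over the blocks, we get $\sum(b+1)=n+1$ and
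$\sum(j-2)=2(\beta-1)-2\beta=-2$. By \eqref{eq:block} and
Observation~\ref{obs:merge}, fewer than $(2-\frac1{72})(n+1)$ bends suffice.
\end{proof}

All steps take polynomial time. The vertex of Lemma~\ref{lem:safe} is found by
trying all candidates, and the only random choice, in Lemma~\ref{lem:cut} below,
can be made greedily.

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

We give every fork the direction of its heir, so that the ties of forks are all
satisfied. What remains is a maximum-cut problem in a signed multigraph. Random
directions satisfy half of its edges, which need not give positive savings. We
gain beyond this from edges that are not parallel to any other edge. The heirs are
chosen so that there are many such edges.

The following is a variant of the bounds in \cite{Edw73,PT86}. We include the
short proof.

\begin{lemma}\label{lem:cut}
Let $\Gamma$ be a loopless multigraph in which each edge demands either equal or
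different directions at its ends. Let $F_0$ be a forest in $\Gamma$ none of whose
edges is parallel to another edge of $\Gamma$. Then some choice of directions
satisfies at least $\frac12|E(\Gamma)|+\frac14|F_0|$ edges.
\end{lemma}
\begin{proof}
Of two parallel edges with opposite demands, exactly one is satisfied. Delete such
pairs as long as possible. Now parallel edges have equal demands, and $F_0$ is
still present. So a depth-first search forest has at least $|F_0|$ edges. Split
them into two classes by the parity of the depth of the parent. The larger class
consists of vertex-disjoint stars. These stars are induced, because siblings in a
depth-first search are not adjacent.

Satisfy all edges inside the stars, and treat each remaining vertex as a star by
itself. Then flip the directions of each star independently with probability
$\frac12$. At least $|F_0|/2$ edges are satisfied with certainty, and every other
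edge is satisfied with probability at least $\frac12$. Flipping the stars one at a
time, each in the better way, achieves the expectation.
\end{proof}

\paragraph{Choosing the heirs: } Call a vertex an \emph{anchor} if it is neither
$s$ nor a fork. For $v\neq s$, let $\rep(v)$ be the anchor reached from $v$ by
repeatedly passing to the heir; an anchor is its own representative. An anchor $y$
of out-degree 1 with successor $x$ is said to be \emph{tied} to $\rep(x)$. Each
anchor is tied to at most one later anchor, so these ties form a forest $F$ on the
anchors. It has $f=n_3+m$ edges.

We process the forks from last to first. When we reach a fork $u$, we know the
representatives of its three successors. They all come after $u$, so we also know
which of them are adjacent in $F$.
\begin{itemize}
\item Suppose that two successors have representatives that are distinct and
non-adjacent in $F$. Then we test these two and make the third successor the heir.
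We call $u$ \emph{good}.
\item Otherwise two successors have the same representative, because $F$ contains
no triangle. We make one of these two the heir, and call $u$ \emph{bad}.
\end{itemize}
The outgoing edges of $s$ are paired arbitrarily.

\paragraph{The signed multigraph: } Replace the two vertices of every test by their
representatives. Let $\Lambda$ be the number of tests that become loops, and let
$\Pi$ be the number of tests that become parallel to an edge of $F$. Let $\Gamma$
consist of $F$ and the $T-\Lambda$ tests that are not loops. At least $f-\Pi$ edges
of $F$ are not parallel to any other edge of $\Gamma$. Choose the directions of the
anchors by Lemma~\ref{lem:cut}, and set $\tau(u)=\tau(\rep(u))$ for every fork $u$.
The savings are the number of satisfied edges of $\Gamma$ minus $f$. Hence
\begin{equation}\label{eq:S}
S\;\geq\;\frac{T-\Lambda+f}{2}+\frac{f-\Pi}{4}-f
\;=\;\frac T2-\frac f4-\frac{\Pi+2\Lambda}{4}.
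\end{equation}

\paragraph{Bounding the loss: } We give each test a \emph{weight}.
\begin{itemize}
\item The test of a good fork has weight 0.
\item The test of a bad fork has weight 2 if it is a loop, and weight 1 otherwise.
\item Each of the other $T-n_1$ tests has weight 1 if it is a loop, and weight 0
otherwise.
\end{itemize}
If $w$ is the total weight, then
\begin{equation}\label{eq:loss}
\Pi+2\Lambda\leq(T-n_1)+w .
\end{equation}

Fix an anchor $y$, and let $U$ consist of $y$ and all forks with representative
$y$. A test \emph{belongs to} $y$ if it is the test of a fork in $U$, or if it is a
loop at $y$ that does not come from a fork. Every test of positive weight belongs
to an anchor, and no test belongs to two. Let $k(y)$ be the number of tests that
belong to $y$, and let $w(y)$ be their total weight.

Let $d$ be the in-degree of $y$. We first show that
\begin{equation}\label{eq:wd}
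w(y)\leq d-1 .
\end{equation}
Each fork in $U$ has one incoming edge and one edge to its heir, and the heir lies
in $U$. Conversely, an edge from a fork to an heir in $U$ starts in $U$. So exactly
$d$ edges end in $U$ without leading from a fork to its heir; call them
\emph{spare}. The test of a bad fork in $U$ uses as many spare edges as its weight.
A loop at $y$ that does not come from a fork uses two spare edges and has weight 1.
If there is such a loop, then \eqref{eq:wd} follows. If there is none, consider an
incoming edge of the earliest vertex of $U$. It is spare and it is not used by any
fork in $U$, so \eqref{eq:wd} follows again.

Next we show that
\begin{equation}\label{eq:wk}
w(y)\leq\tfrac23\,k(y)\qquad\text{if }d\leq3 .
\end{equation}
By \eqref{eq:wd} we may assume that $w(y)\in\{1,2\}$, and it suffices to prove
$k(y)\geq w(y)+1$. This is where we use that $G$ is simple: a vertex has at most
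one edge to $y$. We distinguish two cases.
\begin{enumerate}
\item Some test of weight 2 belongs to $y$. Then all three successors of its fork
lie in $U$, and at least two of them are forks. So $k(y)\geq3$.
\item All tests that belong to $y$ have weight at most 1. One of them has weight 1.
The vertex that it comes from has two edges into $U$, so $U$ contains a fork. The
last fork in $U$ is good, since a bad fork in $U$ has two successors in $U$, and
one of them is a later fork. So a test of weight 0 belongs to $y$, and
$k(y)\geq w(y)+1$.
\end{enumerate}

Only $t$ can have in-degree 4, and then $w(t)\leq3$ by \eqref{eq:wd}. Summing
\eqref{eq:wk} over the anchors gives $w\leq\frac23T+\delta$, where $\delta=0$ if
$\deg t=2$ and $\delta=3$ if $\deg t=4$. With \eqref{eq:S} and \eqref{eq:loss} we
obtain
\[
S\;\geq\;\frac T2-\frac f4-\frac{T-n_1}{4}-\frac T6-\frac\delta4
\;=\;\frac T{12}-\frac{f-n_1}{4}-\frac\delta4 .
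\]
As $f=n_3+m$, this proves Lemma~\ref{lem:key}, and with it Theorems~\ref{thm:two}
and~\ref{thm:one}.\qed

\section{Conclusion}

We showed that every simple connected 4-graph has an orthogonal drawing with at
most $(2-\varepsilon)n+O(1)$ bends for an absolute constant $\varepsilon>0$, and
that $\frac{11}{6}n+O(1)$ bends suffice if the graph is 3-connected. Doubled cycles
show that the first statement fails for multigraphs. Several questions remain.
\begin{itemize}
\item Are the lower bounds $\frac{11}{6}n$ for connected graphs and $\frac53n$ for
2-connected graphs tight? Our count is exact for $K_5$ with one subdivided edge,
where Lemma~\ref{lem:block} gives 11 bends. For large blocks, however,
Lemma~\ref{lem:key} makes no use of the freedom to choose the order.
\item Theorem~\ref{thm:three} takes the better of two drawings. Can the savings
from pairs and from directions be obtained in the same drawing? Can the order be
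found in linear time?
\item Our sweep does not try to keep the area small. Can $(2-\varepsilon)n$ bends be
combined with the area bound $\frac9{16}n^2+O(n)$ of \cite{BS15}?
\end{itemize}

\begin{thebibliography}{10}

\bibitem{Bie98}
T.~Biedl.
New lower bounds for orthogonal drawings.
{\em J. Graph Algorithms Appl.}, 2(7):1--31, 1998.

\bibitem{BK98}
T.~Biedl and G.~Kant.
A better heuristic for orthogonal graph drawings.
{\em Comput. Geom.}, 9(3):159--180, 1998.

\bibitem{BS15}
T.~Biedl and J.~M. Schmidt.
Small-area orthogonal drawings of 3-connected graphs.
In {\em Graph Drawing and Network Visualization (GD 2015)}. arXiv:1510.02322.

\bibitem{Edw73}
C.~S. Edwards.
Some extremal properties of bipartite subgraphs.
{\em Canad. J. Math.}, 25:475--485, 1973.

\bibitem{FKV14}
S.~Felsner, M.~Kaufmann, and P.~Valtr.
Bend-optimal orthogonal graph drawing in the general position model.
{\em Comput. Geom.}, 47(3):460--468, 2014.

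\bibitem{Kan96}
G.~Kant.
Drawing planar graphs using the canonical ordering.
{\em Algorithmica}, 16(1):4--32, 1996.

\bibitem{LEC67}
A.~Lempel, S.~Even, and I.~Cederbaum.
An algorithm for planarity testing of graphs.
In {\em Theory of Graphs (Rome, 1966)}, pages 215--232. Gordon and Breach, 1967.

\bibitem{PT98}
A.~Papakostas and I.~G. Tollis.
Algorithms for area-efficient orthogonal drawings.
{\em Comput. Geom.}, 9(1--2):83--110, 1998.

\bibitem{PT86}
S.~Poljak and D.~Turz\'ik.
A polynomial time heuristic for certain subgraph optimization problems with
guaranteed worst case bound.
{\em Discrete Math.}, 58(1):99--104, 1986.

\bibitem{Sch95}
M.~Sch\"affter.
Drawing graphs on rectangular grids.
{\em Discrete Appl. Math.}, 63(1):75--89, 1995.

\end{thebibliography}
\end{document}
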